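\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\vr}{\varrho}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title[Towers of layers and loss of compactness]{Towers of layers and loss of compactness for self-similar blow-up at the higher critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35J61, 35B44, 35C06, 35K58}
\keywords{Self-similar blow-up; higher critical exponents; compactness; bubble towers; resonance}

\begin{abstract}
We study the positive profiles of self-similar blow-up for $W_t=\Delta W+W^p$ in $\R^N$. It is known that a sequence of profiles with bounded energy can concentrate only if $p=\frac{n+2}{n-2}$ for an integer $n$. We prove that concentration does occur for every such exponent with $3\le n<N$, and that it occurs with every multiplicity. For each $h$ we construct a sequence of positive decaying profiles made of $h$ layers, which concentrate at different rates along one self-shrinking submanifold of codimension $n$. The equation is fixed and contains no small parameter. The tower is kept in equilibrium by a small, fast oscillation of its thinnest layer.
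\end{abstract}
\maketitle

\section{Introduction}
We consider the equation
\begin{equation}\label{pb}
\Delta w-\frac12\,y\cdot\nabla w-\frac{w}{p-1}+w^p=0,\qquad w>0\quad\text{in }\R^N,
\end{equation}
where $N\ge3$ and $p>1$. A bounded solution is called a \emph{profile}, because
$W(\cdot,t)=(-t)^{-1/(p-1)}w(\cdot/\sqrt{-t})$ solves $W_t=\Delta W+W^p$ and blows up at $t=0$. Profiles are the local models of type I blow-up. They are critical points of the Giga--Kohn energy
\[
\mathcal E(w)=(4\pi)^{-N/2}\int_{\R^N}\Big(\frac{|\nabla w|^2}2+\frac{w^2}{2(p-1)}-\frac{w^{p+1}}{p+1}\Big)e^{-|y|^2/4}\,dy .
\]
Our subject is the compactness of the set of profiles, and its relation to the critical exponents
\[
p_{N,\kappa}:=\frac{N-\kappa+2}{N-\kappa-2},\qquad 0\le\kappa\le N-3 .
\]

If $p\le p_{N,0}$, Giga--Kohn \cite{GK} proved that the only profile is a constant. If $p>p_{N,0}$, the radial case is well understood. There are infinitely many radial profiles below the Joseph--Lundgren exponent \cite{Tr,BQ,Le,CRS}. When $N\ge11$, there are finitely many between that exponent and $p_L=1+\frac6{N-10}$ \cite{PQ}, and only the constant one above $p_L$ \cite{Mi}.

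Without symmetry, Wang--Wei--Wu \cite{WWW1,WWW2} developed an entropy theory for \eqref{pb}, modelled on that of self-shrinkers of the mean curvature flow. Such a theory has to deal with weak limits of solutions. Wang--Wei showed that no energy is lost in a weak limit unless $2\frac{p+1}{p-1}$ is an integer; see \cite{WW1} for the stationary equation and \cite{WW2} for the heat equation. In the supercritical range this leaves exactly the exponents $p_{N,\kappa}$ with $\kappa\ge1$, for which energy might concentrate on a $\kappa$-dimensional set. For some of these exponents, single concentrating layers are known among type II blow-up solutions \cite{DMW,DLMWZ,DMWZ}. Those solutions are not self-similar. To our knowledge, the following questions have remained open for every $p=p_{N,\kappa}$ with $\kappa\ge1$.
\begin{enumerate}
\item[(Q1)] Is a sequence of profiles with bounded energy precompact in $H^1_{\rm loc}(\R^N)$?
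\item[(Q2)] If it is not, does the energy concentrate with multiplicity one?
\end{enumerate}
There is a reason to hope for a positive answer to (Q2). At the first critical exponent, the exclusion of towers and clusters of positive bubbles is a main step in the proof that blow-up is of type I for $N\ge7$ \cite{WW2}.

\medskip
For the Lane--Emden problem, towers of bubbles are known to appear when the exponent is moved slightly away from the critical one \cite{DDM,GJP,MP}. Kim--Pistoia \cite{KP} carried them to the higher critical exponents. Following Ackermann--Clapp--Pistoia \cite{ACP}, they used rotational symmetry to pass to a weighted, almost critical problem in dimension $N-\kappa$. A tower of bubbles for that problem is a tower of layers along a product of spheres. The widths of their layers are powers of $p_{N,\kappa}-p$, so the construction needs a varying exponent.

In this paper we show that this scheme can be made to work with the exponent fixed at $p_{N,\kappa}$, and we use it to answer both (Q1) and (Q2) in the negative for all $N$ and $\kappa$.

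Fix $1\le\kappa\le N-3$ and put
\[
n=N-\kappa,\qquad p=\frac{n+2}{n-2},\qquad \beta=\frac1{p-1}=\frac{n-2}4 .
\]
Choose positive integers $\kappa_1,\dots,\kappa_m$ with $\kappa_1=1$, $m\le n$ and $\kappa_1+\dots+\kappa_m=\kappa$. This is always possible with $m\le2$. Write
\[
y=(y^1,\dots,y^m,z)\in\R^{\kappa_1+1}\times\dots\times\R^{\kappa_m+1}\times\R^{n-m},\qquad x=(|y^1|,\dots,|y^m|,z),
\]
and let $\theta$ be the polar angle of $y^1\in\R^2$. A function $w(y)=u(x,\theta)$ solves \eqref{pb} when
\begin{equation}\label{main}
\cL u:=-\frac1a\operatorname{div}_x(a\nabla_xu)-\frac{u_{\theta\theta}}{x_1^2}+\beta u=u^p,\qquad x\in\Omega:=(0,\infty)^m\times\R^{n-m},
\end{equation}
where $a(x)=c_0\,x_1^{\kappa_1}\cdots x_m^{\kappa_m}e^{-|x|^2/4}$. We identify $u$ with $w$, so that $\cL=-\Delta_y+\frac12y\cdot\nabla_y+\beta$, and we understand \eqref{main} in all of $\R^N$.

The weight $a$ has its maximum at $\xi_0=(\sqrt{2\kappa_1},\dots,\sqrt{2\kappa_m},0)$, and we choose $c_0$ so that $a(\xi_0)=1$. Moreover,
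\begin{equation}\label{hess}
D^2\log a(\xi_0)=-Q,\qquad D^2\log a\le-\tfrac12 I\quad\text{in }\Omega,
\end{equation}
where $Q$ is diagonal, with $m$ entries equal to $1$ and the others equal to $\frac12$. The point $\xi_0$ corresponds to the self-shrinker
\[
\Gamma=\{y:x=\xi_0\}=\mathbb S^{\kappa_1}(\sqrt{2\kappa_1})\times\dots\times\mathbb S^{\kappa_m}(\sqrt{2\kappa_m})\times\{0\}.
\]

The exponent $p$ is critical in the variable $x$. The corresponding bubbles are
\[
U(X)=\frac{\alpha_n}{(1+|X|^2)^{\frac{n-2}2}},\quad \alpha_n=[n(n-2)]^{\frac{n-2}4},\qquad U_{\la,\xi}(x)=\la^{-\frac{n-2}2}U\Big(\frac{x-\xi}\la\Big).
\]
We put $S=\frac1n\int_{\R^n}U^{p+1}dX=\frac1n\int_{\R^n}|\nabla U|^2dX$. Given $h\ge1$ and a large integer $k$, we define small numbers $\delta$ and $\eta$ by
\begin{equation}\label{scales}
\delta\,\eta^{\frac{2(h-1)}{n-2}}=\frac1k,\qquad
\eta=\begin{cases}\delta& n=3,\\ \delta^2|\log\delta|& n=4,\\ \delta^2& n\ge5.\end{cases}
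\end{equation}
Let $\chi(x)$ be a fixed cut-off function near $\xi_0$, and let $\|\cdot\|$ be the Gaussian $H^1$ norm; both are specified in the notations below.

\begin{thm}\label{thm1}
For every integer $h\ge1$ there is $k_h$ such that, for every integer $k\ge k_h$, problem \eqref{main} has a positive bounded solution $u_k$ which is $\frac{2\pi}k$-periodic in $\theta$ and has the form
\[
u_k=\chi\sum_{i=1}^hU_{\la_i,\xi_i}+v_k .
\]
As $k\to\infty$, we have $\xi_i\to\xi_0$ and $\la_i\,\delta^{-1}\eta^{-\frac{2(i-1)}{n-2}}\to d_i>0$ for $i=1,\dots,h$, and
\[
\|v_k\|+\sup\,\big(\min\{1,\la_h+|x-\xi_h|\}\big)^{\frac{n-2}2}|v_k|\to0 .
\]
\end{thm}

For equation \eqref{pb} this gives the following result.

\begin{thm}\label{thm2}
Let $1\le\kappa\le N-3$ and $p=p_{N,\kappa}$. For every integer $h\ge1$ there is a sequence of profiles $w_k$ such that
\begin{enumerate}
\item[(i)] $w_k(y)\le C_k(1+|y|)^{-2/(p-1)}$;
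\item[(ii)] $w_k\to0$ uniformly outside every neighbourhood of $\Gamma$, and $k^{-\frac{n-2}2}\max w_k$ has a positive limit;
\item[(iii)] the measures $|\nabla w_k|^2dy$ and $w_k^{p+1}dy$ both converge weakly to $h\,nS\,d\mathrm{vol}_\Gamma$;
\item[(iv)] $\mathcal E(w_k)\to h\Theta$, where $\Theta=(4\pi)^{-N/2}e^{-\kappa/2}S\,\mathrm{vol}(\Gamma)$.
\end{enumerate}
\end{thm}

Thus compactness fails at every exponent left open by \cite{WW2}, and every multiplicity occurs. It also follows that, at these exponents, the energy of positive decaying profiles has no upper bound. By (i), each $w_k$ generates a solution of the heat equation that blows up only at the origin. The theorem covers $p=2$, $p=3$ and $p=5$ in all the dimensions in which they are supercritical, namely $N\ge7$, $N\ge5$ and $N\ge4$. It holds also when $p>p_L$, for instance for $p=2$ and $N\ge17$, although the only radial profile is then the constant.

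\medskip
We explain what replaces the varying exponent of \cite{KP}. The weight $a$ tends to widen the thickest layer. The attraction between consecutive layers passes this force down the tower, and something must absorb it at the thinnest layer. The linearization at a bubble of width $\la$ has one negative eigenvalue $-\mu\la^{-2}$, which is in resonance with $\cos k\theta$ when $k\la$ is close to $\sqrt{2\mu}$. We place the thinnest layer at this resonance and give it an oscillation of amplitude of order $\sqrt\eta$. The oscillation produces a force of order $\eta$ with the required sign. The integer $k$ then fixes all the widths.

Several ingredients come from earlier work. The reduction and the hierarchy of layers are those of \cite{KP}. From \cite[Section 5.2]{KP} we also take the use of a Pohozaev identity for the translation of the whole tower. The resonance appears in Del Pino--Musso--Pacard \cite{DMP}, where it is an obstacle and is avoided. Periodic solutions bifurcating from a lower-dimensional ground state go back to Dancer \cite{Da}. A large integer is used in place of a small parameter by Wei--Yan \cite{WY}.

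Our proof treats only the products of spheres described above. We do not know which other closed self-shrinkers are limits of profiles, nor the least energy at which compactness fails.

\medskip
The proof is a Ljapunov--Schmidt reduction. Apart from standard elliptic theory, it uses only the spectral properties of $U$ recalled in Section \ref{s2}. In that section we describe the reduction and deduce the two theorems. Section \ref{s3} estimates the error, Section \ref{s4} carries out the reduction, and Section \ref{s5} expands the reduced map. The elementary estimates are collected in Appendix \ref{app}.

\medskip\noindent\textbf{Notations.}

\noindent- $B$ and $B'$ are the balls of $\R^n$ with centre $\xi_0$ and radii $1$ and $\frac12$. Note that $\overline B\subset\Omega$. We fix $\chi\in C_c^\infty(B)$ with $0\le\chi\le1$ and $\chi=1$ on $B'$.

\noindent- An integral without a differential, and the norm $\|\cdot\|_2$, refer to the finite measure $a\,dx\,d\theta/2\pi$. This is a constant multiple of $e^{-|y|^2/4}dy$. The symbol $\int_B$ restricts $x$ to $B$. The norms $L^r(B)$ refer to $dx$.

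\noindent- $\cH$ is the space of functions of $(x,\theta)$ which are even and $\frac{2\pi}k$-periodic in $\theta$ and belong to $H^1(\R^N,e^{-|y|^2/4}dy)$. Its norm and the dual norm are
\[
\|v\|^2=\int\big(|\nabla_xv|^2+x_1^{-2}v_\theta^2+\beta v^2\big),\qquad \|g\|_*=\sup_{\|v\|=1}\int gv .
\]
By symmetry, a weak solution in $\cH$ is a weak solution in $\R^N$.

\noindent- The constants $C$ and the symbols $O$, $o$ refer to $k\to\infty$. They are uniform on compact subsets of the parameter set $\Lambda$ defined below. We put $q=\frac{2n}{n+2}$ and $\gamma=\frac1n$.

\section{Preliminaries and scheme of the proof of Theorem \ref{thm1}}\label{s2}
\subsection{An approximation for the solution}
Let
\[
Z^0=-\frac{n-2}2U-X\cdot\nabla U=\frac{n-2}2\,\frac{|X|^2-1}{|X|^2+1}\,U,\qquad Z^j=-\partial_jU=\frac{(n-2)X_j}{1+|X|^2}\,U\quad(1\le j\le n).
\]
We use the following fact \cite{Re,BE}. The first eigenvalue of $-\Delta\Phi=\ell\,U^{p-1}\Phi$ in $D^{1,2}(\R^n)$ is $\ell=1$, and it is simple. The second is $\ell=p$, and its eigenspace is spanned by $Z^0,\dots,Z^n$. Hence $-\Delta-pU^{p-1}$ has exactly one negative eigenvalue $-\mu$ in $L^2(\R^n)$, which is simple. Its eigenfunction $Y$ is radial, and $Y$ and $\nabla Y$ decay exponentially. We normalize it by $Y>0$ and $\int_{\R^n}Y^2dX=1$.

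The parameters range in
\[
\Lambda=\big\{(d,A,\zeta,s)\in(0,\infty)^h\times(0,\infty)\times\R^n\times(\R^n)^{h-1}:\ \mu<d_h^2<4\mu\big\}.
\]
They determine the widths and the centres of the layers by
\begin{equation}\label{par}
\la_i=d_i\,\delta\,\eta^{\frac{2(i-1)}{n-2}},\qquad \xi_1=\xi_0+\sqrt\eta\,\zeta,\qquad \xi_{i+1}=\xi_i+\la_is_i .
\end{equation}
Thus $\la_h=d_h/k$ and $|\xi_i-\xi_0|\le C\sqrt\eta$. We put $\omega^2=d_h^2/2\in(\mu/2,2\mu)$. For a function $f$ on $\R^n$ we write $f_i(x)=\la_i^{-\frac{n-2}2}f(\frac{x-\xi_i}{\la_i})$; this defines $U_i$, $Z_i^j$ and $Y_h$.

Let $\vr_i=\la_i+|x-\xi_i|$ and $\vr=\min\{1,\vr_h\}$, so that $\vr\le C\vr_i$ for all $i$. We use the norms
\[
|v|_0=\sup\vr^{\frac{n-2}2}|v|,\qquad |g|_2=\sup\vr^{\frac{n+2}2}|g| .
\]
The Hardy and Sobolev inequalities in $B$, applied for each $\theta$, give
\begin{equation}\label{hardy}
\|\vr^{-1}v\|_2\le C\|v\|,\qquad \|g\|_*\le C\|\vr g\|_2,\qquad \|g\|_*\le C\|g\|_{L^q(B)} .
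\end{equation}
In the last inequality, $g$ is independent of $\theta$ and vanishes outside $B$.

The error made by a single layer is
\begin{equation}\label{Ri}
R_i:=\cL(\chi U_i)-\chi U_i^p=\chi\big(\beta U_i-\nabla\log a\cdot\nabla U_i\big)-2\nabla\chi\cdot\nabla U_i-U_i\big(\Delta\chi+\nabla\log a\cdot\nabla\chi\big).
\end{equation}
When $n=3$ the term $R_1$ is too large, and we correct it. Define
\[
H=0,\quad R=\sum_{i\ge1}R_i\quad\text{if }n\ge4;\qquad H=-\cL^{-1}R_1,\quad R=\sum_{i\ge2}R_i\quad\text{if }n=3 .
\]
The tower is
\[
V=\chi\sum_{i=1}^hU_i+H,\qquad\text{and it satisfies}\qquad \cL V=\chi\sum_{i=1}^hU_i^p+R .
\]
By Lemma \ref{A2}, we have $V\ge0$, $V\ge\chi U_i$, $|V|_0\le C$, and $V\le C\delta^{\frac{n-2}2}$ outside $B'$.

Finally, for $1\le i\le h$ and $0\le j\le n$, let
\[
\psi_i^j=\chi Z_i^j,\qquad e_i^j=\chi U_i^{p-1}Z_i^j,\qquad \psi_\circ=\chi Y_h\cos k\theta,\qquad e_\circ=\la_h^{-2}\psi_\circ .
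\]
An index $\alpha$ stands for a pair $(i,j)$ or for $\circ$. Scaling, parity and Lemma \ref{A1}(c) give
\begin{equation}\label{gram}
\|\psi_\alpha\|+|\psi_\alpha|_0+\|\vr e_\alpha\|_2+|e_\alpha|_2\le C,\qquad \int e_\alpha\psi_{\alpha'}=b_\alpha\one_{\alpha=\alpha'}+o(1),
\end{equation}
with constants $b_\alpha>0$ and $b_\circ=\frac12$. We set $K^\perp=\{\phi\in\cH:\int e_\alpha\phi=0\text{ for all }\alpha\}$.

\subsection{Scheme of the proof of Theorem \ref{thm1}}
We look for a zero of $\cS(u):=\cL u-u_+^p$ of the form
\begin{equation}\label{ansatz}
u=V+v,\qquad v=\sqrt\eta\,A\psi_\circ+\phi,\qquad\phi\in K^\perp .
\end{equation}
We have $\cS(u)=\cS(V)+Lv-\cN(v)$, where
\[
L=\cL-pV^{p-1},\qquad \cN(v)=(V+v)_+^p-V^p-pV^{p-1}v .
\]
The errors are estimated in Section \ref{s3}.

\begin{lemma}\label{err}
Let $g_\circ=L\psi_\circ-(\omega^2-\mu)e_\circ$. Then
\[
\|\cS(V)\|_*=o(\sqrt\eta),\qquad |\cS(V)|_2=o(1),\qquad \|L\psi_i^j\|_*=O(\sqrt\eta),\qquad \|g_\circ\|_*+|g_\circ|_2=o(1).
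\]
\end{lemma}

The first step is to solve the equation modulo the functions $e_\alpha$. The next three propositions are proved in Section \ref{s4}. In each of them the parameters lie in a compact subset of $\Lambda$ and $k$ is large.

\begin{prop}\label{lin}
For every bounded $g$ with the symmetries of $\cH$, there are unique $\phi\in K^\perp$ and $c_\alpha\in\R$ such that $L\phi=g+\sum c_\alpha e_\alpha$. They satisfy
\[
\|\phi\|+\sum|c_\alpha|\le C\|g\|_*,\qquad |\phi|_0\le C\big(\|g\|_*+|g|_2\big).
\]
\end{prop}

\begin{prop}\label{nonlin}
There are $\phi\in K^\perp$ and $c_\alpha\in\R$, depending continuously on $(d,A,\zeta,s)$, such that the function \eqref{ansatz} satisfies
\begin{equation}\label{proj}
\cS(u)=\sum c_\alpha e_\alpha,\qquad\|\phi\|=o(\sqrt\eta),\qquad|\phi|_0=o(1).
\end{equation}
\end{prop}

The second step is to choose the parameters so that all the $c_\alpha$ vanish. With this $u$, we define a continuous map $F$, which has as many components as there are parameters:
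\begin{gather*}
F_i^j=\frac1\eta\int\cS(u)\psi_i^j\quad(i<h\text{ or }j=0),\qquad F_\circ=\frac1{\sqrt\eta}\int\cS(u)\psi_\circ,\\
F_h^j=\frac1{\sqrt\eta}\int\cS(u)\,\chi\,\partial_{x_j}u\quad(1\le j\le n).
\end{gather*}

\begin{prop}\label{red}
If $F(d,A,\zeta,s)=0$, then $\cS(u)=0$.
\end{prop}

To state the expansion of $F$, let $\sigma=1$ if $n=3$ and $\sigma=2$ if $n\ge4$. Let $\iota=0$ if $n\le4$ and $\iota=1$ if $n\ge5$. Put
\[
\epsilon_i=\Big(\frac{d_{i+1}}{d_i}\Big)^{\frac{n-2}2}\int_{\R^n}U^p\,dX\qquad(1\le i\le h-1).
\]
Terms containing $\epsilon_0$ or $\epsilon_h$ are to be omitted, and so is the term containing $s_1$ when $h=1$. The following result is proved in Section \ref{s5}.

\begin{prop}\label{expan}
There is a constant $b>0$, with $2b>S$ if $n\ge5$, such that $F$ converges uniformly on compact subsets of $\Lambda$ to the map $G$ given by
\begin{align*}
G_i^0&=-\one_{i=1}\,b\,d_1^\sigma-\epsilon_iZ^0(s_i)-\frac{n-2}2\,\epsilon_{i-1}U(s_{i-1})+\one_{i=h}\,\frac\mu2A^2&&(1\le i\le h),\\
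G_\circ&=\frac A2\Big(\frac{d_h^2}2-\mu\Big),\\
G_i^j&=-\one_{i=1}\,\iota\,S\,d_1(Q\zeta)_j-\epsilon_iZ^j(s_i)&&(i<h,\ j\ge1),\\
G_h^j&=S\,\big[Q\big(h\zeta+\iota(h-1)d_1s_1\big)\big]_j&&(j\ge1).
\end{align*}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm1}]
We show that $G$ has a nondegenerate zero. Take $\zeta=0$ and $s=0$. Then $G_i^j=0$ for all $j\ge1$, and $G_i^0=T_i-T_{i-1}$, where
\[
T_0=b\,d_1^\sigma,\qquad T_i=\frac{n-2}2\,\alpha_n\epsilon_i\quad(1\le i\le h-1),\qquad T_h=\frac\mu2A^2 .
\]
So we must solve $T_0=\dots=T_h$ and $d_h=\sqrt{2\mu}$. The numbers $\log T_0,\dots,\log T_h$ are affine coordinates on the space of $(\log d,\log A)$. Up to a constant, $\log d_h$ is a combination of $\log T_0,\dots,\log T_{h-1}$ with positive coefficients. Hence there is exactly one solution $(d,A)$, and the derivative of $(G_i^0,G_\circ)$ with respect to $(d,A)$ is invertible there.

The components $G_i^0$ and $G_\circ$ are even in $(\zeta,s)$ and the others are odd, so $DG$ is block diagonal at this point. Since $Z^j(s)=(n-2)\alpha_ns_j+O(|s|^3)$, a vector $(\dot\zeta,\dot s)$ in the kernel of the second block satisfies
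\[
\one_{i=1}\,\iota Sd_1Q\dot\zeta+2T_0\dot s_i=0\quad(i<h),\qquad h\dot\zeta+\iota(h-1)d_1\dot s_1=0 .
\]
If $\iota=0$ or $h=1$, the vector is zero. Otherwise $\dot s_i=0$ for $i\ge2$, and $(2b-\frac{h-1}hSQ)\dot s_1=0$. As $2b>S$ and $Q\le I$, the vector is zero in this case too.

By Proposition \ref{expan} and the Brouwer degree, for large $k$ the map $F$ has a zero, which converges to this zero of $G$. By Proposition \ref{red}, the corresponding function $u_k$ is a bounded weak solution of $\cL u=u_+^p$. Testing with its negative part gives $u_k\ge0$. So $u_k$ is smooth and positive. The estimates for $v_k=H+v$ follow from \eqref{gram}, \eqref{proj} and Lemma \ref{A2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Let $w_k(y)=u_k(x,\theta)$. Statement (ii) follows from Theorem \ref{thm1}, and (iii) follows from Lemma \ref{A4}. That lemma also gives (iv), because
\[
\mathcal E(w_k)=\frac1n(4\pi)^{-N/2}\int_{\R^N}w_k^{p+1}e^{-|y|^2/4}dy
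\]
and $|y|^2=2\kappa$ on $\Gamma$.

For (i), fix a large $k$. By (ii), $w_k^{p-1}\le\beta/2$ outside a ball. There the operator $\cL-w_k^{p-1}$ satisfies the comparison principle in the Gaussian $H^1$ space, as one sees by testing with the positive part of a difference. We have
\[
\cL|y|^{-r}=\big(\beta-\tfrac r2+O(|y|^{-2})\big)|y|^{-r}.
\]
Thus $|y|^{-\beta/2}$ is a supersolution for large $|y|$, and hence $w_k^{p-1}\le C|y|^{-1/2}$. With this bound, $|y|^{-2\beta}-|y|^{-2\beta-1/4}$ is also a supersolution for large $|y|$, which gives (i).
\end{proof}

\section{Estimate of the error term}\label{s3}
In this section we prove Lemma \ref{err}. On $B$ we put
\[
U_*=\max_iU_i,\qquad D=\sum_iU_i-U_*+H,\qquad M_i=\Big(1+\frac{\sqrt\eta}{\vr_i}\Big)U_i .
\]
Then $V=U_*+D$ on $B'$. By Lemma \ref{A3}, $0\le D\le CU_*$, and therefore
\begin{equation}\label{UD}
\|U_*^{p-1}D\|_{L^q(B)}\le C\Big(\int_BU_*^pD\Big)^{1/q}\le C\eta^{\frac{n+2}{2n}}=o(\sqrt\eta).
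\end{equation}

\medskip\noindent\textit{Estimate of $\cS(V)$.} We have $\cS(V)=R-P$, where $P=V^p-\chi\sum U_i^p$. Since $|\nabla\log a|\le C(\sqrt\eta+\vr_i)$ on $B$, formula \eqref{Ri} gives $|R_i|\le CM_i\one_B$. So $\|R\|_*=o(\sqrt\eta)$ by \eqref{hardy} and Lemma \ref{A1}(b). The inequalities $U_i\le C\la_i^{1/2}\vr^{-\frac{n-1}2}$ and $U_i/\vr_i\le C\vr^{-n/2}$ give $|R|_2=o(1)$.

On $B'$ we have $|P|\le CU_*^{p-1}D$, and outside $B'$ we have $|P|\le C\delta^{\frac{n+2}2}$. By \eqref{UD} and Lemma \ref{A3}, it follows that $\|P\|_*=o(\sqrt\eta)$ and $|P|_2=o(1)$.

\medskip\noindent\textit{Estimate of $L\psi_i^j$.} Write
\[
L\psi_i^j=\big[\cL(\chi Z_i^j)-p\chi U_i^{p-1}Z_i^j\big]+p\big(U_i^{p-1}-V^{p-1}\big)\chi Z_i^j .
\]
The bracket is given by \eqref{Ri} with $Z_i^j$ in place of $U_i$, so it is bounded by $CM_i\one_B$. The last term is $O(\delta^{\frac{n+2}2})$ outside $B'$. On $B'$ it is bounded by $CU_*^{p-1}D$: where $U_i=U_*$ this follows from the mean value theorem, and elsewhere from $U_i\le D$. Lemma \ref{A1}(b) and \eqref{UD} give the estimate.

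\medskip\noindent\textit{Estimate of $g_\circ$.} We have $-\Delta Y_h-pU_h^{p-1}Y_h=-\mu\la_h^{-2}Y_h$. On $B$,
\begin{equation}\label{res}
\la_h^2k^2x_1^{-2}=\omega^2+O(\sqrt\eta+\vr_h),\qquad \la_h^2\sup_B|V^{p-1}-U_h^{p-1}|=o(1).
\end{equation}
The other terms of $L\psi_\circ$ are $O(Y_h+|\nabla Y_h|)$. By the exponential decay of $Y$, we obtain $|g_\circ|\le o(1)\vr^{-2}U_h\one_B$. Now \eqref{hardy} and Lemma \ref{A1}(a) complete the proof. \qed

\section{The finite-dimensional reduction}\label{s4}
\begin{proof}[Proof of Proposition \ref{lin}]
\textit{Step 1: the estimate in $\cH$.} Let $\phi\in K^\perp$ solve the equation. Testing with the functions $\psi_\alpha$, and using \eqref{gram}, Lemma \ref{err} and $\int e_\circ\phi=0$, we get
\[
\sum|c_\alpha|\le C\|g\|_*+o(1)\|\phi\|.
\]
So, if the estimate fails, there is a sequence $k\to\infty$, with convergent parameters, and $\phi\in K^\perp$ such that $\|\phi\|=1$ and $\|L\phi\|_*\to0$. Since $1=\int\phi L\phi+p\int V^{p-1}\phi^2$, it is enough to prove that $\int V^{p-1}\phi^2\to0$.

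Write $\phi=\bar\phi+\tilde\phi$, where $\bar\phi$ is the mean value in $\theta$. As $V$ does not depend on $\theta$, we have $\int V^{p-1}\phi^2=\int V^{p-1}\bar\phi^2+\int V^{p-1}\tilde\phi^2$. We also have $V=o(1)$ outside $B'$, and $H=o(1)$ everywhere.

Fix $i$. The functions $\la_i^{\frac{n-2}2}(\chi\bar\phi)(\xi_i+\la_iX)$ are bounded in $D^{1,2}(\R^n)$. Let $\Phi$ be a weak limit. The potentials $\la_i^2V^{p-1}(\xi_i+\la_iX)$ are bounded in $L^{n/2}_{\rm loc}$ and converge almost everywhere to $U^{p-1}$, so they converge weakly. Testing with $f_i$, where $f\in C_c^\infty(\R^n)$, and using Rellich's theorem, we find $-\Delta\Phi=pU^{p-1}\Phi$. The conditions $\int e_i^j\phi=0$ give $\int_{\R^n}U^{p-1}Z^j\Phi\,dX=0$ for all $j$. Hence $\Phi=0$, and so $\int_{B'}U_i^{p-1}\bar\phi^2\to0$. Summing over $i$ gives $\int V^{p-1}\bar\phi^2\to0$.

By Wirtinger's inequality, $\int_B\tilde\phi^2\le Ck^{-2}$. Therefore the functions
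\[
\la_h^{\frac{n-2}2}(\chi\tilde\phi)(\xi_h+\la_hX,\tau/k)
\]
are bounded in $H^1(\R^n\times\mathbb S^1)$. Let $\sum_{l\ge1}\Phi^{(l)}(X)\cos l\tau$ be a weak limit. Testing with $f_h\cos lk\theta$ and using \eqref{res}, we find
\[
-\Delta\Phi^{(l)}-pU^{p-1}\Phi^{(l)}=-l^2\omega^2\Phi^{(l)},\qquad\Phi^{(l)}\in H^1(\R^n).
\]
For $l\ge2$ we have $l^2\omega^2\ge2\mu$, so $\Phi^{(l)}=0$. The function $\Phi^{(1)}$ is a multiple of $Y$, and it is orthogonal to $Y$ because $\int e_\circ\phi=0$. So the limit vanishes. Since $U^{p-1}$ tends to zero at infinity, Rellich's theorem and \eqref{res} give $\int V^{p-1}\tilde\phi^2\to0$. This proves the estimate.

For fixed $k$, the potential $V^{p-1}$ is bounded and $\cH$ embeds compactly in the Gaussian $L^2$ space. Existence and uniqueness follow from the Fredholm alternative.

\textit{Step 2: the pointwise estimate.} Let $y_0$ be a point with $x_0=x(y_0)\in\overline B$, and let $r=\vr(y_0)/8$. On the ball $B_r(y_0)\subset\R^N$, the function $\vr$ is comparable to $r$ and $V^{p-1}\le Cr^{-2}$. The local boundedness theorem gives
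\[
\phi(y_0)^2\le Cr^{-N}\int_{B_r(y_0)}\phi^2dy+Cr^{2-n}\Big(|g|_2+\sum|c_\alpha|\Big)^2 .
\]
The range of $\theta$ on this ball lies in an interval of length $Cr$. Since $r\ge1/(Ck)$ and $\phi$ has period $2\pi/k$, the mean of $\phi^2$ over that interval is at most $C$ times its mean over the circle. By \eqref{hardy},
\[
r^{-N}\int_{B_r(y_0)}\phi^2dy\le Cr^{-n}\int_{\{|x-x_0|<r\}}\phi^2\le Cr^{2-n}\|\phi\|^2 .
\]
This proves the estimate for $x\in\overline B$. Outside $B$ we have $pV^{p-1}\le\beta/2$, $e_\alpha=0$ and $\vr\ge\frac12$. Testing there with $(\pm\phi-M)_+$, where $M=\sup_{\partial B}|\phi|+\frac2\beta\sup_{x\notin B}|g|$, gives $|\phi|\le M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nonlin}]
The function $r\mapsto r_+^{p-1}$ is $\gamma$-H\"older continuous on bounded sets, and $|V|_0\le C$. Hence, if $|v_1|_0,|v_2|_0\le\nu\le1$,
\begin{equation}\label{N1}
|\cN(v_1)-\cN(v_2)|\le C\nu^\gamma\vr^{-2}|v_1-v_2| .
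\end{equation}
Let $g_0=\cS(V)+\sqrt\eta Ag_\circ$. The term $\sqrt\eta A(\omega^2-\mu)e_\circ$ can be absorbed in $c_\circ$. So \eqref{proj} is the fixed point problem
\[
\phi=\mathcal T\big(\cN(\sqrt\eta A\psi_\circ+\phi)-g_0\big),
\]
where $\mathcal T$ is the operator $g\mapsto\phi$ of Proposition \ref{lin}.

By Lemma \ref{err}, there is $\nu=\nu_k\to0$ such that $\|g_0\|_*\le\nu^2\sqrt\eta$, $|g_0|_2\le\nu^2$ and $\sqrt\eta\le\nu^2$. Consider the closed subset of $K^\perp$ on which
\[
\|\phi\|\le\nu^{\gamma/2}\sqrt\eta,\qquad|\phi|_0\le\nu .
\]
On this set, \eqref{N1} and \eqref{hardy} give $\|\cN(v)\|_*\le C\nu^\gamma\sqrt\eta$ and $|\cN(v)|_2\le C\nu^{1+\gamma}$. Thus, for large $k$, the map sends the set into itself. It is a contraction for $\|\cdot\|$, with constant $C\nu^\gamma$, so it has a unique fixed point there.

Now fix $k$ and take a convergent sequence of parameters. The fixed points are bounded in $\cH$ and in $L^\infty$, so a subsequence converges in $L^2$. By the equation it converges in $\cH$, and the $c_\alpha$ converge too. The limit is the unique fixed point for the limit parameters. This proves continuity.
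\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
Put $\hat\psi_h^j=-\la_h\chi\partial_{x_j}u$ for $j\ge1$, and $\hat\psi_\alpha=\psi_\alpha$ for the other indices. Then $F=0$ means that $\sum_\alpha c_\alpha\int e_\alpha\hat\psi_{\alpha'}=0$ for every $\alpha'$.

We have $-\la_h\partial_jU_h=Z_h^j$, and $\la_h|\nabla U_i|\le C(\la_h/\la_i)U_i$ for $i<h$. Hence, on $B$,
\[
|\hat\psi_h^j-\psi_h^j|\le o(1)\sum_iU_i+\la_h|\nabla_x(H+v)| .
\]
As $\la_h\le\vr$ and $\|H+v\|\to0$, it follows that $\|\vr^{-1}(\hat\psi_h^j-\psi_h^j)\|_2\to0$. By \eqref{gram}, the matrix $\int e_\alpha\hat\psi_{\alpha'}$ converges to an invertible diagonal matrix. So all the $c_\alpha$ vanish.
\end{proof}

\section{Expansion of the reduced map}\label{s5}
In this section we prove Proposition \ref{expan}. Recall that $\|v\|=O(\sqrt\eta)$ and $|v|_0=o(1)$.

\subsection{The case of the test functions $\psi_\alpha$}
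Functions independent of $\theta$ are orthogonal to $\psi_\circ$. Therefore Lemma \ref{err}, \eqref{gram} and \eqref{N1} give
\[
\int\cS(u)\psi_\circ=\int v\,L\psi_\circ-\int\cN(v)\psi_\circ=\sqrt\eta\,\frac A2(\omega^2-\mu)+o(\sqrt\eta).
\]
This shows that $F_\circ\to G_\circ$. Next, $\int v\,L\psi_i^j=\int\phi\,L\psi_i^j=o(\eta)$, so that
\begin{equation}\label{three}
\int\cS(u)\psi_i^j=\int R\psi_i^j-\int P\psi_i^j-\int\cN(v)\psi_i^j+o(\eta).
\end{equation}
The three integrals are the effects of the weight, of the other layers and of the oscillation.

\begin{lemma}\label{L1}
If $n=3$, then $\int R\psi_i^j=o(\eta)$. If $n\ge4$, there is $b>0$, with $2b>S$ for $n\ge5$, such that
\[
\int R\psi_i^j=-\one_{i=1}\,\eta\,\big(\one_{j=0}\,b\,d_1^2+\one_{j\ge1}\,\iota Sd_1(Q\zeta)_j\big)+o(\eta).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{A1}(b), the terms $R_l$ with $l\ge2$ contribute $o(\eta)$. This settles the case $n=3$. Let $n\ge4$. For $i\ge2$, the same lemma gives
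\[
\int|R_1\psi_i^j|\le C\Big(1+\frac{\sqrt\eta}\delta\Big)\|U_1\|_{L^{p+1}(B)}\|U_i\|_{L^q(B)}=o(\eta).
\]
It remains to compute $\int R_1\psi_1^j$. The region outside $B'$ contributes $O(\delta^{n-2})=o(\eta)$.

Let $n\ge5$, so that $\sqrt\eta=\delta$ and $U\in L^2(\R^n)$. The function $\la_1^{-1}\nabla\log a(\xi_1+\la_1X)$ is bounded by $C(1+|X|)$ and converges to $-Q(X+\zeta/d_1)$. By dominated convergence,
\[
\int R_1\psi_1^j=\la_1^2\int_{\R^n}\Big(\beta U+Q\Big(X+\frac\zeta{d_1}\Big)\cdot\nabla U\Big)Z^j\,dX+o(\eta).
\]
For $j\ge1$ the last integral equals $-S(Q\zeta)_j/d_1$. For $j=0$ we call it $-b$. Let $\bar Q=\frac1n\operatorname{tr}Q\ge\frac12$. Using $X\cdot\nabla U=-Z^0-\frac{n-2}2U$ and Lemma \ref{A5}, we find
\[
b=\bar Q\int_{\R^n}(Z^0)^2dX+\Big(\frac{n-2}2\bar Q-\beta\Big)\int_{\R^n}U^2dX\ge\frac{n+2}{2(n-4)}\,S>\frac S2 .
\]

Let $n=4$. On $B$ we have $\nabla\log a=-Q(x-\xi_1)+O(\sqrt\eta+\vr_1^2)$ and $a=1+O(\sqrt\eta+\vr_1)$. The remainders contribute at most
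\[
C\int_B\Big(\frac{\sqrt\eta}{\vr_1}+\vr_1\Big)U_1^2\le C(\sqrt\eta\,\delta+\delta^2)=o(\eta).
\]
Hence
\[
\int R_1\psi_1^j=\la_1^2\int_{|X|<1/(4\la_1)}(\beta U+QX\cdot\nabla U)Z^j\,dX+o(\eta).
\]
The last integral vanishes for $j\ge1$. At infinity, both $U$ and $Z^0$ behave like $\alpha_4|X|^{-2}$. So for $j=0$ the integral equals $-b|\log\delta|+O(1)$, with $b=\frac12\alpha_4^2|\mathbb S^3|(\operatorname{tr}Q-1)>0$.
\end{proof}

\begin{lemma}\label{L2}
For $n=3$, let $b=\frac12H_0(\xi_0)\int_{\R^3}U^5dX>0$, where $H_0$ is given by Lemma \ref{A2}. Then, for every $n\ge3$,
\[
\frac1\eta\int P\psi_i^j=\epsilon_iZ^j(s_i)+\one_{j=0}\Big(\frac{n-2}2\,\epsilon_{i-1}U(s_{i-1})+\one_{n=3}\one_{i=1}\,b\,d_1\Big)+o(1).
\]
\end{lemma}
\begin{proof}
The region outside $B'$ contributes $O(\delta^n)=o(\eta)$. On $B'$ we claim that
\[
\big|P-pU_i^{p-1}(V-U_i)\big|\,U_i\le C\big(U_*^{p-1}D^2+U_*D^p\big)\le CU_*^{p-\gamma}D^{1+\gamma}.
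\]
Where $U_i=U_*$, the first inequality is Taylor's formula together with $\sum_{l\ne i}U_l^p\le D^p$. Elsewhere it follows from $U_i\le D$ and $|P|\le CU_*^{p-1}D$. The second holds because $D\le CU_*$ and $1+\gamma\le\min\{2,p\}$. By Lemma \ref{A3},
\[
\int P\psi_i^j=\int_{B'}pU_i^{p-1}Z_i^j\Big(\sum_{l\ne i}U_l+H\Big)+o(\eta).
\]
The terms with $|l-i|\ge2$ are $O(\eta^2)$ by Lemma \ref{A1}(c). In the others we set $x=\xi_i+\la_iX$ and use dominated convergence.

After division by $\eta$, the term $l=i+1$ tends to
\[
\Big(\frac{d_{i+1}}{d_i}\Big)^{\frac{n-2}2}\int_{\R^n}pU^{p-1}Z^j\,\frac{\alpha_n}{|X-s_i|^{n-2}}\,dX=\epsilon_iZ^j(s_i).
\]
Here we used Green's formula for $-\Delta Z^j=pU^{p-1}Z^j$, and $\alpha_n(n-2)|\mathbb S^{n-1}|=\int_{\R^n}U^pdX$. In the same way, the term $l=i-1$ tends to
\[
\Big(\frac{d_i}{d_{i-1}}\Big)^{\frac{n-2}2}U(s_{i-1})\int_{\R^n}pU^{p-1}Z^jdX,\quad\text{where}\quad\int_{\R^n}pU^{p-1}Z^jdX=\one_{j=0}\frac{n-2}2\int_{\R^n}U^pdX .
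\]
Finally, if $n=3$, the term containing $H$ equals
\[
(\la_i\la_1)^{1/2}\Big(H_0(\xi_0)\int_{\R^3}5U^4Z^jdX+o(1)\Big).
\]
This is $bd_1\eta+o(\eta)$ for $(i,j)=(1,0)$, and it is $o(\eta)$ otherwise.
\end{proof}

\begin{lemma}\label{L3}
We have $\int\cN(v)\psi_i^j=-\one_{i=h}\one_{j=0}\,\frac\mu2A^2\eta+o(\eta)$.
\end{lemma}
\begin{proof}
Considering separately $|r|\le V/2$ and $|r|>V/2$, we see that
\[
V\,\big|(V+r)_+^{p-1}-V^{p-1}\big|\le C(V+|r|)^{p-1}|r| .
\]
Let $v_0=\sqrt\eta A\psi_\circ$. Since $|\psi_i^j|\le CV$, this inequality and \eqref{hardy} give
\[
\int\big|\cN(v)-\cN(v_0)\big|\,|\psi_i^j|\le C\int\vr^{-2}\big(|v_0|+|\phi|\big)|\phi|=o(\eta).
\]
As $|v_0|\le C\sqrt\eta\,V$, Taylor's formula and averaging in $\theta$ yield
\[
\int\cN(v_0)\psi_i^j=\frac{p(p-1)}4\,\eta A^2\int\chi^2V^{p-2}Y_h^2\,\psi_i^j+o(\eta).
\]
Set $x=\xi_h+\la_hX$. The new integrand is bounded by $CY^2$, because $V^{p-2}|\psi_i^j|\le C\la_h^{-2}$. It converges to $U^{p-2}Y^2Z^j$ if $i=h$, and to zero if $i<h$. The limit integral vanishes for $j\ge1$ by parity. For $j=0$ it is given by Lemma \ref{A5}.
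\end{proof}

By \eqref{three} and these three lemmas, $F_i^j\to G_i^j$ whenever $i<h$ or $j=0$.

\subsection{The case of the test functions $\chi\partial_{x_j}u$}
For $j\ge1$, the expansion of $\int\cS(u)\psi_h^j$ obtained above is only $o(\eta)$, which is too coarse to locate the tower. We use a Pohozaev identity instead.

\begin{lemma}\label{L4}
For $1\le j\le n$,
\[
\int\cS(u)\,\chi\,\partial_{x_j}u=-S\sum_{i=1}^h\partial_ja(\xi_i)+o(\sqrt\eta).
\]
\end{lemma}
\begin{proof}
Put $E(u)=\frac12|\nabla_xu|^2-\frac1{p+1}u_+^{p+1}$. By \eqref{proj}, $u\in W^{2,2}_{\rm loc}$. Integrating by parts, we find that the left-hand side is the mean value in $\theta$ of
\[
\int_B\Big[a\,(\nabla\chi\cdot\nabla_xu)\,\partial_{x_j}u-\partial_j(a\chi)\Big(E(u)+\frac\beta2u^2\Big)-\frac12\,\partial_j\Big(\frac{a\chi}{x_1^2}\Big)u_\theta^2\Big]dx .
\]
Lemma \ref{A1}(a) and $\|H+v\|^2=O(\eta)$ show that
\[
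\int_Bu^2+\int_Bu_\theta^2+\int_{B\setminus B'}\big(|\nabla_xu|^2+u_+^{p+1}\big)=O(\eta).
\]
So the left-hand side equals $-\int_{B'}(\partial_j\log a)E(u)+O(\eta)$.

Let $J=E(u)-\sum E(U_i)$. By Lemma \ref{A4}, $\int_{B'}|J|=o(1)$. On $B'$ we also have
\[
|J|\le C\sum_i\vr_i^{-2}U_i^2+C|\nabla_x(H+v)|^2+C\vr^{-2}(H+v)^2 .
\]
Since $|x-\xi_0|^2\le C(\eta+\vr_i^2)$, Lemma \ref{A1}(a) and \eqref{hardy} give $\int_{B'}|x-\xi_0|^2|J|=O(\eta)$. Now $|\nabla\log a|\le C|x-\xi_0|$ on $B'$. By the Cauchy--Schwarz inequality,
\[
\int_{B'}|\nabla\log a|\,|J|\le C\Big(\int_{B'}|J|\Big)^{1/2}\Big(\int_{B'}|x-\xi_0|^2|J|\Big)^{1/2}=o(\sqrt\eta).
\]

Finally, $E(U_i)$ is radial about $\xi_i$, and its integral over $\R^n$ is $S$. Expand $\partial_ja$ to first order on the ball of radius $\frac14$ about $\xi_i$. The linear term integrates to zero, and Lemma \ref{A1}(a) controls the rest. This gives $\int_{B'}\partial_ja\,E(U_i)\,dx=S\,\partial_ja(\xi_i)+O(\eta)$.
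\end{proof}

By \eqref{hess}, $\nabla a(\xi_i)=-Q(\xi_i-\xi_0)+O(\eta)$. By \eqref{par},
\[
\frac1{\sqrt\eta}\sum_{i=1}^h(\xi_i-\xi_0)=h\zeta+\iota(h-1)d_1s_1+o(1).
\]
Hence $F_h^j\to G_h^j$ for $j\ge1$, and Proposition \ref{expan} is proved. \qed

\appendix
\section{}\label{app}
\subsection{Estimates of the layers}
Recall that $U_i$ is comparable to $\la_i^{\frac{n-2}2}\vr_i^{2-n}$.

\begin{lemma}\label{A1}
\begin{enumerate}
\item[(a)] We have $\delta^{n-2}\le\eta$, $\int_BU_i^2\le C\eta$ and $\int_B(\vr_i^{-2}+\vr^{-2})U_i^2\le C$.
\item[(b)] We have $\|M_1\|_{L^q(B)}=O(\sqrt\eta)$, and this norm is $o(\sqrt\eta)$ if $n\ge4$. There is $c>0$ such that $\|M_i\|_{L^q(B)}=O(\eta^{1+c})$ for $i\ge2$.
\item[(c)] If $i\ne l$ and $0<r<\frac n{n-2}$, then $\int_BU_i^{p+1-r}U_l^r\le C\eta^{r|i-l|}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (a) follows from polar coordinates and \eqref{hardy}. Polar coordinates also give
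\[
\|U_i\|_{L^q(B)}\le C\begin{cases}\la_i^{\frac{n-2}2}&n\le5,\\ \la_i^2|\log\la_i|&n\ge6,\end{cases}\qquad
\Big\|\frac{U_i}{\vr_i}\Big\|_{L^q(B)}\le C\begin{cases}\la_i^{1/2}&n=3,\\ \la_i|\log\la_i|&n\ge4.\end{cases}
\]
Statement (b) follows, because $\la_1\le C\delta$ and $\la_i\le C\delta\eta^{2/(n-2)}$ for $i\ge2$.

For (c), use $U_l\le C\la_l^{-\frac{n-2}2}$ if $l<i$, and $U_l\le C\la_l^{\frac{n-2}2}|x-\xi_l|^{2-n}$ if $l>i$. Then set $x=\xi_i+\la_iX$. The resulting integrals are bounded because $r(n-2)<n$.
\end{proof}

\subsection{The correction in dimension three}
\begin{lemma}\label{A2}
Let $n=3$. Then $\la_1^{-1/2}H$ converges, in $\cH$ and uniformly, to a bounded continuous function $H_0>0$. In particular $0<H\le CU_1$ on $B$ for large $k$. Moreover, $\chi U_1+H>0$ everywhere.
\end{lemma}
\begin{proof}
Let $U_0=\alpha_3|x-\xi_0|^{-1}$, and define $R_0$ by the right-hand side of \eqref{Ri}. In $\la_1^{-1/2}R_1$, the part containing $\nabla\log a(\xi_1)$ has $L^{7/4}$ norm at most
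\[
C\sqrt\eta\,\|\vr_1^{-2}\|_{L^{7/4}(B)}\le C\delta^{3/14}.
\]
The rest is bounded by $C|x-\xi_1|^{-1}$ and converges pointwise to $R_0$. Hence $\la_1^{-1/2}R_1\to R_0$ in $L^{7/4}(B)$.

These functions depend only on $x\in\R^3$, and $\frac74>\frac32$. So interior estimates in $x$, together with the maximum principle outside $B$, show that $\la_1^{-1/2}H\to H_0:=-\cL^{-1}R_0$ in $\cH$ and uniformly.

The function $f=H_0-(1-\chi)U_0$ belongs to $\cH$. By \eqref{hess},
\[
\cL f=\nabla\log a\cdot\nabla U_0-\tfrac14U_0=-U_0\Big(\frac{\nabla\log a\cdot(x-\xi_0)}{|x-\xi_0|^2}+\frac14\Big)\ge\frac14U_0>0 .
\]
This holds weakly in $\R^N$, because $(1-\chi)U_0$ is Lipschitz and the sets $\{y^j=0\}$ have codimension at least two. By the maximum principle, $f>0$, and so $H_0>0$. The bound on $B$ follows from $U_1\ge\la_1^{1/2}/C$ there. Finally, $\chi U_1+H=\cL^{-1}(\chi U_1^p)>0$.
\end{proof}

\subsection{Interaction of the layers}
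\begin{lemma}\label{A3}
On $B$ we have $0\le D\le CU_*$ and $\vr^{\frac{n-2}2}D\le C\sqrt\eta$. Moreover,
\[
\int_BU_*^pD\le C\eta,\qquad\int_BU_*^{p-\gamma}D^{1+\gamma}\le C\eta^{1+\gamma}.
\]
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{A2}. If $i<l$, then
\[
\min\{U_i,U_l\}^2\le U_iU_l\le C(\la_l/\la_i)^{\frac{n-2}2}\vr^{2-n}\le C\eta\,\vr^{2-n}.
\]
Together with $H\le C\sqrt\eta$, this gives the second. Where $U_*=U_i$ we have $D=\sum_{l\ne i}U_l+H$. So the integral bounds follow from Lemma \ref{A1}(c) with $r=1$ and $r=1+\gamma$. When $n=3$ we also use $\int_BU_i^{6-r}H^r\le C(\la_i\la_1)^{r/2}\le C\eta^r$.
\end{proof}

\begin{lemma}\label{A4}
Let $u=V+v$, with $\|v\|\to0$ and $|v|_0\le C$. Then
\[
\int\Big||\nabla_xu|^2-\one_B\sum_i|\nabla U_i|^2\Big|+\int x_1^{-2}u_\theta^2+\int\Big|u_+^{p+1}-\one_B\sum_iU_i^{p+1}\Big|\to0 .
\]
\end{lemma}
\begin{proof}
The first two terms tend to zero because $\|H+v\|\to0$, and $\int_B|\nabla U_i||\nabla U_l|\to0$ for $i\ne l$. For the third, we have $|u_+^{p+1}-V^{p+1}|\le C\vr^{-2}(V+|v|)|v|$, whose integral tends to zero by \eqref{hardy}. On $B'$ we have $|V^{p+1}-\sum U_i^{p+1}|\le CU_*^pD$. Outside $B'$, both $V$ and $\one_BU_i$ tend to zero uniformly.
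\end{proof}

\subsection{Some identities}
\begin{lemma}\label{A5}
We have $p(p-1)\int_{\R^n}U^{p-2}Y^2Z^0dX=-2\mu$. If $n\ge5$, then
\[
\int_{\R^n}UZ^0dX=\int_{\R^n}U^2dX,\qquad\int_{\R^n}(Z^0)^2dX=\frac{n+2}{n-4}\,S .
\]
\end{lemma}
\begin{proof}
The lowest eigenvalue of $-\Delta-pU_{\la,0}^{p-1}$ is $-\mu\la^{-2}$. Differentiating it at $\la=1$ gives the first identity. Differentiating $\int U_{\la,0}^2dX=\la^2\int U^2dX$ gives the second.

Let $r=|X|^2/(1+|X|^2)$. Under the measure $U^2dX$, the variable $r$ has a density proportional to $r^{\frac n2-1}(1-r)^{\frac n2-3}$. We have $(Z^0)^2=\frac{(n-2)^2}4(2r-1)^2U^2$ and $U^{p+1}=n(n-2)(1-r)^2U^2$. The corresponding Beta integrals give
\[
\int_{\R^n}(Z^0)^2dX=\frac{n^2-4}{4(n-1)}\int_{\R^n}U^2dX,\qquad S=\frac{(n-2)(n-4)}{4(n-1)}\int_{\R^n}U^2dX .\qedhere
\]
\end{proof}

\end{document}
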